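\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zone}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\PDT}{\mathsf{PDT}}
\newcommand{\sDT}{\mathsf{sDT}}
\newcommand{\PDTsize}{\mathsf{PDTsize}}
\newcommand{\NADT}{\mathsf{NADT}}
\newcommand{\NAPDT}{\mathsf{NAPDT}}
\newcommand{\IND}{\mathsf{IND}}

\title{Lifting to Parity Decision Trees Via a Short Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay, Mande, Sanyal and Sherif [ITCS'23] proved that for every relation $f$ and every $k$-stifled gadget $g$, a parity decision tree for $f\circ g$ needs at least $2^{\DT(f)\cdot k}$ leaves, where $\DT(f)$ is the decision tree complexity of $f$. We give a half-page proof of this theorem with the same parameters. It is a single induction that simplifies the tree by substituting for its variables. It keeps no system of linear equations, and it uses no game, intermediate complexity measure or composition theorem.

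The same induction gives their bounds for subspace decision trees and for non-adaptive trees. When $\DT(f)\ge 1$ it also gains a factor of $2$ in the size bound, which is best possible.
\end{abstract}

\section{Introduction}\label{sec: intro}

A lifting theorem turns a lower bound for a problem $f$ in a weak model into a lower bound in a stronger model for $f\circ g$, the problem in which each input bit of $f$ is encoded by a copy of a gadget $g$. The classical examples lift decision trees to communication protocols~\cite{RM99,GPW18}, using gadgets that grow with the input length of $f$. Chattopadhyay, Mande, Sanyal and Sherif~\cite{CMSS23} showed that constant-size gadgets suffice when the stronger model is the parity decision tree (PDT). Their condition on the gadget is the following.

\begin{definition}[\cite{CMSS23}]\label{def: stifled}
A function $g:\zone^m\to\zone$ is \emph{$k$-stifled} if, given any set of at most $k$ of its variables and any bit $b$, the variables outside that set can be fixed so that $g$ becomes the constant $b$.
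\end{definition}

For example, Majority on $2k+1$ bits is $k$-stifled: set all the remaining variables to $b$. The main theorem of~\cite{CMSS23} bounds the number of leaves of a PDT. (The complexity measures are defined in Section~\ref{sec: notation}.)

\begin{theorem}[\cite{CMSS23}]\label{thm: size}
For every relation $f\subseteq\zone^n\times\R$ and every $k$-stifled $g:\zone^m\to\zone$,
\[
\PDTsize(f\circ g)\ge 2^{\DT(f)\cdot k}.
\]
\end{theorem}

They also bound the depth of PDTs and of subspace decision trees.

\begin{theorem}[\cite{CMSS23}]\label{thm: depth}
For $f$ and $g$ as in Theorem~\ref{thm: size},
\[
\PDT(f\circ g)\ge \DT(f)\cdot k
\qquad\text{and}\qquad
\sDT(f\circ g)\ge \DT(f)\cdot k.
\]
\end{theorem}

Our contribution is a shorter proof. We consider trees that never read a set $S$ of variables, and ask them to be correct only when the other variables already determine the value of every gadget. If $S$ has at most $k$ variables in each copy of the gadget, we show that such a tree with $s$ leaves satisfies
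\[
\DT(f)\cdot k\le \log s+|S|.
\]
Theorem~\ref{thm: size} is the case $S=\emptyset$, and the general inequality follows by direct induction. Definition~\ref{def: without} and Claim~\ref{claim: main} contain the entire argument, which relies on no other result.

One more case distinction in the induction gives $\PDTsize(f\circ g)\ge 2^{\DT(f)\cdot k+1}$ whenever $\DT(f)\ge1$. Equality holds for Parity composed with Indexing (Remark~\ref{rmk: sharp}).

\subsection{Consequence for proof complexity}

We recall the application from~\cite{CMSS23}. For an unsatisfiable CNF $\C$, let $f_\C$ be the problem of finding a clause that a given assignment falsifies. A tree-like refutation of the lifted formula $\C\circ g$ in resolution over parities~\cite{IS20} yields a PDT for $f_\C\circ g$ with no more leaves than the refutation. If $g$ is $k$-stifled, such a refutation therefore has at least $2^{\DT(f_\C)\cdot k}$ leaves.

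\subsection{Related work}

The proof in~\cite{CMSS23} simulates the PDT along a path. It row-reduces each query against earlier ones, charges it to a block of variables, and moves to the smaller subtree. After $k$ charges to a block it queries the corresponding bit of $f$ and stifles the block. Correctness requires invariants for the row reduction and the solution of a block-triangular linear system at the leaf. Our strategy of choosing the smaller subtree and stifling after $k$ charges is theirs. Beame and Koroth~\cite{BK23} independently used row reduction to prove such a theorem for Indexing. Choosing the smaller subtree is also the idea behind Prover--Delayer lower bounds~\cite{PI00,IS20}.

The closest later work is that of Byramji and Impagliazzo~\cite{BI25a}. They consider a problem whose inputs are certificates, bound PDT size by a measure of that problem called $*$-depth, and then prove composition theorems for $*$-depth. Requiring correctness only on certificates, as we do, is their point of view, which they note is implicit in~\cite{CMSS23}. Their framework also covers randomized trees and gives better bounds for gadgets such as Inner Product, which we do not attempt. Replacing a variable by an affine function of the others is familiar from gate elimination~\cite{DK11}, and is applied to resolution over parities in~\cite{BI25b}.

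Other approaches go through the linear diversity of the gadget~\cite{PS25}, or through games~\cite{AI25} and closures of sets of linear forms~\cite{EGI24}. In particular, Efremenko and Itsykson~\cite{EI25} use an amortized closure to give a succinct proof, for $1$-stifled gadgets, of an extension due to Chattopadhyay and Dvo\v{r}\'ak~\cite{CD25} that also controls width.

Thus the individual moves in our proof are known. What we add is the inequality above as an induction hypothesis. It treats all $k$ at once, and it replaces both the linear algebra of the simulation and the two-stage passage through $*$-depth.

\section{The induction}

Section~\ref{sec: notation} fixes notation and Section~\ref{sec: overview} describes the idea. The proof is in Section~\ref{sec: main}. Sections~\ref{sec: theorems} and~\ref{sec: nonadaptive} derive the theorems and their variants.

\subsection{Notation}\label{sec: notation}

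We identify $\zone$ with $\F_2$ and take logarithms to base $2$. An output $r$ is \emph{valid} for a relation $f\subseteq\zone^n\times\R$ at $x$ if $(x,r)\in f$. We assume that every input has a valid output. For a partial function, all outputs are valid outside its domain.

Each internal node of a PDT queries an affine function over $\F_2$ and has one outgoing edge for each answer. Each leaf carries an output. Allowing constant terms in queries adds no power, since a constant term can be removed by exchanging the two edges. Substituting affine functions for variables in a PDT gives a PDT of the same shape. In a \emph{subspace decision tree}, a node instead asks whether all equations in some affine system hold. In an ordinary decision tree, it queries one variable.

We write $T(z)$ for the output of a tree $T$ on input $z$, and $T$ \emph{computes} a relation if its output is always valid. The measures $\DT$, $\PDT$ and $\sDT$ are the least depth of an ordinary, parity or subspace decision tree computing the relation. The measure $\PDTsize$ is the least number of leaves of a PDT computing it.

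The variables of $f\circ g$ form $n$ \emph{blocks} $y_1,\dots,y_n$ of $m$ variables each. An output is valid for $f\circ g$ at $y$ if it is valid for $f$ at $g^n(y)=(g(y_1),\dots,g(y_n))$. For a set $S$ of variables, $S_i$ is its part in block $i$. A partial assignment $z$ \emph{forces} $x\in\zone^n$ if $g^n(y)=x$ for every completion $y$ of $z$.

\subsection{Overview of the induction}\label{sec: overview}

Let $u$ be a variable that occurs in the root query. By substituting a suitable affine function of the other variables for $u$, we can send every input to the smaller subtree. This halves the tree, but we no longer control $u$. The new tree is still correct whenever the other variables determine the gadget values, because then it does not matter which value $u$ received. This suggests the following definition.

\begin{definition}\label{def: without}
A tree $T$ \emph{computes $f\circ g$ without $S$} if no variable of $S$ occurs in its queries, and $T(z)$ is valid for $f$ at $x$ whenever $z$ is an assignment to the variables outside $S$ that forces $x$.
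\end{definition}

Each substitution trades one unit of $\log s$ for one element of $S$. Once a block holds $k$ elements of $S$, we stifle it and delete it. This trades those $k$ elements for one query to $f$.

\subsection{The main claim}\label{sec: main}

\begin{claim}\label{claim: main}
Let $g$ be $k$-stifled, let $f\subseteq\zone^n\times\R$ with $n\ge0$, and let $S$ satisfy $|S_i|\le k$ for all $i$. If a PDT $T$ with $s$ leaves computes $f\circ g$ without $S$, then
\[
\DT(f)\cdot k\le\log s+|S|.
\]
\end{claim}

\begin{proof}
We use induction on $n+s$ and take the first case that applies.

\medskip\noindent\textbf{Case 1: $T$ is a leaf.}
Since $g$ is $k$-stifled, every $x$ is forced by some assignment to the variables outside $S$. So the label of the leaf is valid at every $x$, and $\DT(f)=0$.

\medskip\noindent\textbf{Case 2: $|S_i|=k$ for some $i$.}
Let $f_b$ be the restriction of $f$ to $x_i=b$. A decision tree for $f$ can start by querying $x_i$, so $\DT(f)\le\DT(f_b)+1$ for some $b$. Fix the variables of block $i$ outside $S_i$ so that $g$ becomes the constant $b$ on that block, and substitute these values into $T$. The resulting tree has $s$ leaves and computes $f_b\circ g$, on the other $n-1$ blocks, without $S\setminus S_i$. By induction,
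\[
\DT(f)\cdot k\le\DT(f_b)\cdot k+k\le\log s+(|S|-k)+k.
\]

\medskip\noindent\textbf{Case 3: $|S_i|<k$ for all $i$.}
If the root query is constant, apply induction to the subtree it selects. Otherwise write the query as $u+\lambda$, where $u\notin S$ is a variable and $\lambda$ is an affine function of the variables outside $S'=S\cup\{u\}$. Some answer $a$ leads to a subtree with at most $s/2$ leaves. Let $T'$ be that subtree with $\lambda+a$ substituted for $u$.

Suppose that an assignment $z$ to the variables outside $S'$ forces $x$. Extend it to $\hat z$ by setting $u=\lambda(z)+a$. Then $\hat z$ also forces $x$, and the root of $T$ answers $a$ on $\hat z$. Hence $T'(z)=T(\hat z)$ is valid at $x$. So $T'$ computes $f\circ g$ without $S'$. As $S'$ has at most $k$ variables in each block, induction gives
\[
\DT(f)\cdot k\le\log(s/2)+(|S|+1)=\log s+|S|.\qedhere
\]
\end{proof}

\subsection{Lifting theorems}\label{sec: theorems}

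\begin{proof}[Proof of Theorem~\ref{thm: size}]
Apply Claim~\ref{claim: main} with $S=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: depth}]
A PDT of depth $d$ has at most $2^d$ leaves, which gives the first bound.

For the second, we prove Claim~\ref{claim: main} for a subspace decision tree of depth $d$, with $d$ in place of $\log s$, by the same induction on $n+s$. These trees are also closed under affine substitutions, so Cases 1 and 2 are unchanged. So is Case 3 when the answer at the root is constant. Otherwise some equation at the root is nonconstant, and we write it as $u=\lambda$ with $u$ and $\lambda$ as before. Setting $u=\lambda+1$ makes the root answer ``no''. Let $T'$ be the ``no'' subtree with $\lambda+1$ substituted for $u$. As in Case 3, it computes $f\circ g$ without $S\cup\{u\}$. It has fewer leaves and depth at most $d-1$, so $\DT(f)\cdot k\le(d-1)+(|S|+1)$. Now take $S=\emptyset$.
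\end{proof}

It is remarked in~\cite{CMSS23} that a modified simulation improves the PDT depth bound by $1$. The induction gives the corresponding improvement for size.

\begin{remark}\label{rmk: sharp}
\normalfont
If $\DT(f)\ge1$, the conclusion of Claim~\ref{claim: main} improves to $\DT(f)\cdot k+1\le\log s+|S|$. To see this, run the induction on the improved statement. Case 1 cannot occur, so $s\ge2$. Case 3 does not change $f$ and goes through as before. In Case 2, if $\DT(f)\ge2$ then $\DT(f_b)\ge1$ and the induction hypothesis applies. If $\DT(f)=1$, the inequality follows from $|S|\ge k$ and $s\ge2$. Therefore
\[
\PDTsize(f\circ g)\ge2^{\DT(f)\cdot k+1}\qquad\text{whenever }\DT(f)\ge1.
\]
The example used for depth in~\cite{CMSS23} shows that this is sharp. The Indexing function $\IND_k$ has $k$ address bits and $2^k$ target bits, and outputs the addressed target. It is $k$-stifled (Appendix~\ref{app: deferred}). Let $f$ be Parity on $n\ge1$ bits, so that $\DT(f)=n$. Reading all the address bits and then the parity of the addressed targets computes $f\circ\IND_k$ with $2^{nk+1}$ leaves.
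\end{remark}

\subsection{Non-adaptive trees}\label{sec: nonadaptive}

A non-adaptive PDT consists of a list of affine queries and a rule that maps their answers to an output. Let $\NAPDT$ be the least length of such a list, and let $\NADT$ be the same measure for queries to single variables.

\begin{theorem}[\cite{CMSS23}]
For $f$ and $g$ as in Theorem~\ref{thm: size}, $\NAPDT(f\circ g)\ge\NADT(f)\cdot k$.
\end{theorem}

\begin{proof}
Suppose that $q$ queries compute $f\circ g$ without $S$, where $|S_i|\le k$ for all $i$. We show that $\NADT(f)\cdot k\le q+|S|$ by induction on $n+q$, for all output sets at once. Case 1 is $q=0$. In Case 3 we drop the first query if it is constant. Otherwise we make it constant by substituting for one of its variables, add that variable to $S$, and then drop the query.

In Case 2, fix block $i$ once for $b=0$ and once for $b=1$. The two resulting lists differ only in their constant terms, so the answers to one determine the answers to the other. Let $f'$ be the relation on $n-1$ bits that asks for a pair $(r_0,r_1)$ with $r_0$ valid for $f_0$ and $r_1$ valid for $f_1$. Then $q$ queries compute $f'\circ g$ without $S\setminus S_i$. Also $\NADT(f)\le\NADT(f')+1$, since reading $x_i$ tells us which of $r_0,r_1$ to output. By induction, $\NADT(f)\cdot k\le q+(|S|-k)+k$.
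\end{proof}

\appendix

\section{Deferred proof}\label{app: deferred}

The following fact is used only for the example in Remark~\ref{rmk: sharp}. The statement and its counting argument are from~\cite{CMSS23}.

\begin{claim}
$\IND_k$ is $k$-stifled.
\end{claim}

\begin{proof}
Let $S$ be a set of at most $k$ variables, $t$ of which are targets, and let $b\in\zone$. At least $t$ address bits lie outside $S$. Each setting of the address bits outside $S$ leaves a group of targets that can still be addressed, and these groups are disjoint. There are at least $2^t>t$ groups, so one of them avoids $S$. Choose the corresponding setting, and set every target outside $S$ to $b$. The output is then $b$ for all values of the variables in $S$.
\end{proof}

\end{document}
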